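\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\stm}[1]{\medskip\noindent\textbf{#1}\ }
\newcommand{\prf}{\medskip\noindent\textit{Proof.}\ }
\newcommand{\eop}{\hfill$\square$\medskip}
\begin{document}

\title{Exact learning with binary couplings in less than the square root of the enumeration time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The learning problem for a network of $N$ neurons with binary couplings is solved by a branch-and-bound algorithm that branches on a hierarchy of covering codes instead of single couplings. The algorithm is deterministic, needs polynomial memory and finds all solutions for every set of patterns. For random patterns an explicit bound on its computing time is proved. At the critical load $0.833$, all solutions are listed, or their absence is established, in $2^{0.48N}$ steps. At load $1$, all maximally stable couplings for $\pm1$-patterns are found in $2^{0.72N}$ steps. The earlier branch-and-bound algorithm is shown to need $2^{N-o(N)}$ steps.
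\end{abstract}

\noindent PACS numbers: 84.35, 75.10Hr

\bigskip
\noindent
To train a network with binary couplings exactly means to find all couplings that store the given patterns, or to establish that there are none. Complete enumeration \cite{ko,dgp} takes about $2^N$ steps. Milde and Kobe \cite{mk} replaced it by branch-and-bound and, from networks with up to 40 neurons, obtained a capacity near $0.83$. Their measured computing times were $2^{0.46N}$ for one solution at load $\alpha=0.5$ and $3\times2^{0.8N}$ for all optimal solutions at $\alpha=1$. Two of these three results have been superseded. The replica value $\alpha_{\rm c}=0.83307\ldots$ \cite{km} was derived in \cite{ds,huang,ns} subject to numerical conditions, for which a computer-assisted verification has now been reported \cite{shmalo}. Single solutions can be found in polynomial time up to $\alpha=0.7624$ \cite{zs}. Such algorithms, however, cannot exclude the existence of a solution, and stable algorithms do not reliably find the isolated ones \cite{ghls}.

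For the exact problem, the rigorous exponential savings known to us come from general 0--1 programming \cite{ilps,chan}. These methods list the configurations of two halves of the couplings and search for a matching pair. However fast that search is made, the lists cost $2^{N/2}$ steps. The recently announced refutations of the exponential time hypothesis and of its counting version \cite{eth,ceth} give subexponential algorithms for formulae with short clauses. In the learning problem every constraint contains all couplings of a row, and we know of no reduction to formulae of size $O(N)$. We do not use these results and have not examined whether their methods extend to dense constraints.

The aim of this paper is an exact algorithm with polynomial memory whose time exponent can be proved, and which stays below $1/2$ at the critical load. Several ingredients have been used elsewhere. Covering codes were applied to satisfiability by Dantsin \textit{et al} \cite{dantsin}, and nested codes of minimal size correspond to successive refinement in coding theory \cite{ec}. Pruning a tree by a statistical score is the principle of sequential decoding \cite{fano}. The closest idea is that of Lincoln and Yedidia \cite{ly}, who sample assignments of a random formula and search only around those that satisfy unusually many clauses. We use many such stages, together with tests that provably lose no solution.

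Consider an autoassociative network with couplings $J_{ij}=\pm1$, $J_{ii}=0$, and $p=\lfloor\alpha N\rfloor$ patterns $\xi^\mu$. As in \cite{mk}, the rows of the coupling matrix are trained separately. Fix a row $i$, put $n=N-1$, and let $G$ be the $p\times n$ matrix with elements $g^\mu_j=\xi_i^\mu\xi_j^\mu$ $(j\ne i)$. For continuous patterns, $\xi_i^\mu$ is replaced by its sign. A vector $x\in\mathbb{R}^n$ produces the fields
\begin{equation}
 h^\mu(x)=\frac1{\sqrt n}\sum_j g_j^\mu x_j ,
\end{equation}
and the stability of a row $J\in\{\pm1\}^n$ is $\min_\mu h^\mu(J)$. By \emph{random patterns} we mean that the $g^\mu_j$ are independent, with a fixed subgaussian distribution of mean $0$ and variance $1$. This includes the $\pm1$, Gaussian and (rescaled) box distributions of \cite{mk}. Throughout, $Z$ is a standard Gaussian variable with density $\phi$ and distribution function $\Phi$.

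We first show why a different bound is needed. For $\pm1$-patterns, the algorithm of \cite{mk} fixes $k$ couplings and counts all remaining terms as positive. The resulting bound,
\[
 n^{-1/2}\min_\mu\Bigl(\sum_{j\le k}g_j^\mu J_j+n-k\Bigr),
\]
can only decrease along a branch. Take $k=n-\lceil4\sqrt{n\ln n}\rceil$. The bound falls below $\sqrt{\ln n}$ only if one of the partial sums is less than $-3\sqrt{n\ln n}$. By Hoeffding's inequality this happens for at most a fraction $pn^{-9/2}$ of the $2^k$ nodes. On the other hand, for random $\pm1$-patterns the optimal stability is below $\sqrt{\ln n}$ except with probability $2^nn^{-p/2}$. With any attainable stability as the cut-off, a complete search therefore visits $2^{N-O(\sqrt{N\ln N})}$ nodes. The measured exponent $0.8$ is a finite size effect.

In the new algorithm a node is not a partial configuration. It is a complete configuration $x$, which stands for solutions $J$ having overlap about $m$ with it. If $x$ arises from $J$ by independent flips, its fields behave like $mh^\mu(J)+sZ$, where
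\[
 s=\sqrt{1-m^2}.
\]
For $0\le m<1$ we call a measurable function $f$, bounded from above, a \emph{test} for the overlap $m$ and the threshold $\kappa$ if
\begin{equation}\label{eq:test}
 \E f(a+sZ)\ge0\qquad\text{for all } a\ge m\kappa .
\end{equation}
The average of $f$ over the fields should then be non-negative near any solution, whereas this is exponentially unlikely at an unrelated point. The best such rate, and the entropy needed to reach the overlap $m$, are
\begin{equation}
\begin{aligned}
 D(m,\kappa)&=\sup_{\text{tests }f}\bigl(-\ln\E e^{f(Z)}\bigr),\\
 I(m)&=\tfrac{1+m}2\ln(1+m)+\tfrac{1-m}2\ln(1-m).
\end{aligned}
\end{equation}
Here $D\ge0$ because $f=0$ is a test. By the Gibbs inequality, $D$ is at most the relative entropy of the law of $m\kappa+sZ$ with respect to that of $Z$, so it is finite. The computing time is governed by
\begin{equation}\label{eq:gamma}
 \gamma(\alpha,\kappa)=\frac1{\ln2}\,\sup_{0\le m<1}\bigl[I(m)-\alpha D(m,\kappa)\bigr].
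\end{equation}
This exponent is non-negative (take $m=0$) and non-increasing in $\alpha$ and $\kappa$. Arithmetic operations on the pattern elements are counted as single steps.

\stm{Theorem.}\textit{Fix $\alpha>0$, $\kappa\in\mathbb{R}$, $\varepsilon>0$ and a pattern distribution. There is a deterministic algorithm with polynomial memory which, for every matrix $G$, lists exactly the rows $J$ of stability at least $\kappa$, possibly with repetitions. For random patterns it stops after at most $2^{(\gamma(\alpha,\kappa)+\varepsilon)N}$ steps with probability $1-O(e^{-c\sqrt N})$, where $c>0$. Moreover,}
\begin{equation}\label{eq:values}
 \gamma(0.833,0)<0.48,\qquad \gamma(1,0)<0.43,\qquad \gamma(1,-0.68)<0.72 .
\end{equation}

We begin with the branching part. Choose $\eta>0$ with $(5+3\alpha)\eta\le\varepsilon\ln2$, and overlaps $0=m_0<m_1<\dots<m_L=1$ such that $\Delta_l=I(m_l)-I(m_{l-1})\le\eta$. The couplings will be divided into blocks of a constant length $b$, and the same tree will be used in every block.

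\stm{Lemma 1.}\textit{For all large $b$ there is a rooted tree $T$ of depth $L$, whose nodes below the root carry labels in $\{\pm1\}^b$, with the following properties.}

\textit{(i) Every node has at most $e^{2b\eta}$ children, and there are at most $e^{b(I(m_l)+\eta)}$ nodes at depth $l$.}

\textit{(ii) For every $y\in\{\pm1\}^b$ there is a probability distribution on the paths from the root to leaves labelled $y$ under which the label $x_l$ at depth $l$ satisfies, for all $1\le l\le L$ and $j\ne k$,}
\begin{equation}\label{eq:mom}
 |\E x_{l,j}-m_ly_j|\le b^{-2},\qquad
 |\E x_{l,j}x_{l,k}-m_l^2y_jy_k|\le b^{-2}.
\end{equation}

\prf
Put $\beta=\eta/(2L)$, $K_l=\lceil e^{b(\Delta_l+\beta)}\rceil$ and $M_l=K_1\cdots K_l$, so that $M_l\ge e^{b(I(m_l)+\beta)}$. Build a random tree in which every node at depth $l-1$ has $K_l$ children. The labels at depth $1$ are independent and uniform. At depth $l>1$, a label is obtained from that of the parent by multiplying each entry by an independent random sign of mean $m_{l-1}/m_l$.

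Along a fixed path all labels $x_l$ are uniform. Given $x_l$, the path ends in $y$ with probability
\[
 W_l(x_l,y)=2^{-b}\prod_j(1+m_lx_{l,j}y_j).
\]
Conversely, given $x_L=y$, the entries of $x_l$ are independent with means $m_ly_j$. For $l<L$, $\ln(2^bW_l)$ is then a sum of $b$ independent bounded terms of mean $I(m_l)$.

Fix $y$. Call a path \emph{typical} if it ends in $y$ and $W_l(x_l,y)\le2^{-b}e^{b(I(m_l)+\beta/2)}$ for all $l$. For $l=L$ this inequality is automatic. By Hoeffding's inequality, a path conditioned to end in $y$ is typical up to a probability exponentially small in $b$. Let $\psi$ be one of the $O(Lb^2)$ functions $1$, $x_{l,j}$ and $x_{l,j}x_{l,k}$, and put
\[
 Y_\psi=\frac{2^b}{M_L}\sum_{\text{typical paths}}\psi .
\]
Then $\E Y_\psi$ differs from $\bar\psi=\E(\psi\mid x_L=y)$ by an exponentially small amount.

Two paths that share only the root are independent. There are at most $M_L^2/M_l$ ordered pairs of paths whose last common node lies at depth $l\ge1$. The first path of such a pair is typical with probability at most $2^{-b}$. Given its labels, the second ends in $y$ with probability $W_l(x_l,y)$. The covariance of the two terms is therefore at most $2\cdot2^{-2b}e^{b(I(m_l)+\beta/2)}$, and
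\[
 \Var Y_\psi\le2\sum_{l=1}^L\frac{e^{b(I(m_l)+\beta/2)}}{M_l}\le2Le^{-b\beta/2}.
\]
For large $b$, Chebyshev's inequality shows that with probability at least $1/2$ all $Y_\psi$ lie within $b^{-3}$ of $\bar\psi$. The uniform distribution on the typical paths then has moments $Y_\psi/Y_1$ and satisfies (\ref{eq:mom}).

Now take $b+1$ independent trees. The probability that some $y$ is served by none of them is at most $2^b2^{-b-1}<1$. Choose trees that serve every $y$ and identify their roots. There are at most $(b+1)2^Le^{b(I(m_l)+\eta/2)}$ nodes at depth $l$, and no node has more than $2(b+1)e^{3b\eta/2}$ children. This gives (i) for large $b$.
\eop

The tree $T$ depends neither on $N$ nor on the patterns and is a fixed part of the algorithm. Divide the couplings into $r=\lceil n/b\rceil$ blocks, filling up the last one with dummy couplings for which $g^\mu_j=0$. A node of the \emph{search tree} at depth $l$ is an $r$-tuple of nodes of $T$ at depth $l$. Its label is the concatenation of their labels, and its children are obtained by choosing one child in each block.

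For the bounding part, choose for each $1\le l<L$ a test $f_l$ for $(m_l,\kappa)$ which is bounded, has three bounded derivatives and satisfies
\begin{equation}\label{eq:fl}
 \ln\E e^{f_l(Z)}\le-D(m_l,\kappa)+\eta .
\end{equation}
Such tests exist. Starting from a nearly optimal test $f$, pass to $\max(f,-R)$, which preserves (\ref{eq:test}), and convolve with a narrow smooth kernel. Since $s>0$, the convolution changes the left side of (\ref{eq:test}) by an amount that is small uniformly in $a$. Adding a small constant restores the inequality. By dominated convergence, the three operations change $\E e^{f(Z)}$ arbitrarily little. The score of a node with label $x$ at depth $l$ is
\begin{equation}
 F_l(x)=\frac1p\sum_\mu f_l\bigl(h^\mu(x)\bigr).
\end{equation}

Call $G$ \emph{regular} if its operator norm and its elements satisfy, for all $\mu$ and $j$,
\begin{equation}\label{eq:reg}
 \|G\|\le C\sqrt n,\qquad |g_j^\mu|\le n^{1/4},\qquad
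 \Bigl|\frac1n\sum_j(g_j^\mu)^2-1\Bigr|\le n^{-1/4}.
\end{equation}
These conditions can be checked in polynomial time. For a suitable constant $C$, random patterns fulfil them with probability $1-O(e^{-c\sqrt n})$. This follows from the standard norm bound for subgaussian matrices, the subgaussian tail bound and Bernstein's inequality \cite{ver}.

The algorithm can now be stated. If $G$ is not regular, or $n$ is below a constant $n_0$, use complete enumeration. Otherwise traverse the search tree depth first, and cut it at a node of depth $1\le l<L$ whenever $F_l(x)<-\eta$. At a leaf, print the label (without the dummy couplings) if its stability is at least $\kappa$. Only the current path has to be stored, and nothing but solutions is printed. It remains to show that no solution is lost and to count the visited nodes. Both steps use Lindeberg's inequality: for independent centred variables $V_k$ of total variance $\sigma^2$,
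\begin{equation}\label{eq:lind}
 \Bigl|\E f\Bigl(a+\sum_kV_k\Bigr)-\E f(a+\sigma Z)\Bigr|
 \le\tfrac12\|f'''\|_\infty\sum_k\E|V_k|^3 .
\end{equation}

\stm{Lemma 2.}\textit{The constants $b$ and $n_0$ can be chosen such that the following holds for $n\ge n_0$. For every regular $G$ and every $J$ of stability at least $\kappa$, the search tree contains a path to a leaf labelled $J$ along which $F_l\ge-\eta/2$ for all $1\le l<L$.}

\prf
Keep $G$ and $J$ fixed, with the dummy couplings set to $1$. In each block independently, draw a path from the distribution that Lemma 1 assigns to that block of $J$. This gives a random path of the search tree ending in $J$. Fix $l$ and omit this index. The constants in $O(\cdot)$ depend only on $\alpha$, $C$ and the tests, and not on $b$, $n$, $G$ or $J$.

By (\ref{eq:mom}), $\E x=mJ+e$ with $|e_j|\le b^{-2}$. Hence
\[
 \frac1p\sum_\mu|h^\mu(e)|\le\frac{\|Ge\|}{\sqrt{pn}}=O(b^{-2}).
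\]
The covariance matrix of a block of $x$ differs from $s^2$ times the identity by at most $3b^{-2}$ in each element, and thus by at most $3/b$ in norm. By (\ref{eq:reg}), $h^\mu(x)$ has variance $\sigma_\mu^2=s^2+O(b^{-1}+n^{-1/4})$. It is a sum of independent block contributions, each within $2bn^{-1/4}$ of its mean. According to (\ref{eq:lind}), replacing $h^\mu(x)$ by a Gaussian variable changes $\E f(h^\mu(x))$ by $O(bn^{-1/4})$. Changing the variance to $s^2$ costs at most $\frac12\|f''\|_\infty|\sigma_\mu^2-s^2|$, and removing $h^\mu(e)$ from the mean costs at most $\|f'\|_\infty|h^\mu(e)|$. What remains is $\E f(mh^\mu(J)+sZ)$, which is non-negative by (\ref{eq:test}). Therefore
\begin{equation}\label{eq:mean}
 \E F(x)\ge-O(b^{-1}+bn^{-1/4}).
\end{equation}

To bound the fluctuations, let $x^B$ be $x$ with block $B$ drawn anew, so that $\|x^B-x\|^2\le4b$. The gradient of $F$ is $G^{\rm T}w/(p\sqrt n)$ with $w_\mu=f'(h^\mu(x))$, which gives $\|\nabla F\|^2=O(1/n)$. Its Hessian has norm at most $\|f''\|_\infty\|G\|^2/(pn)=O(1/n)$. Taylor's formula yields
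\[
 \bigl(F(x^B)-F(x)\bigr)^2\le8b\,\|\nabla_BF(x)\|^2+O(b^2/n^2),
\]
where $\nabla_B$ is the part of the gradient in block $B$. Summing over the blocks, the Efron--Stein inequality \cite{blm} gives
\[
 \Var F(x)\le\tfrac12\sum_B\E\bigl(F(x^B)-F(x)\bigr)^2=O(b/n).
\]
Choose first $b$ and then $n_0$ so large that the right side of (\ref{eq:mean}) is at least $-\eta/4$. By Chebyshev's inequality, one of the $L-1$ scores is below $-\eta/2$ with probability at most $O(Lb/(\eta^2n))$. After increasing $n_0$, this is less than $1$.
\eop

The algorithm is thus exact for every input. The margin between $-\eta/2$ and the cut at $-\eta$ also shows that the tests need only be evaluated to a fixed accuracy.

Now let the patterns be random. For a fixed label $x$, the fields $h^\mu(x)$ are independent. Applying (\ref{eq:lind}) to $e^{f_l}$ and using (\ref{eq:fl}), we obtain $\E\exp f_l(h^\mu(x))\le\exp(-D(m_l,\kappa)+2\eta)$ for large $n$, uniformly in $x$. Markov's inequality then gives
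\begin{equation}
 \mathrm{Prob}\bigl(F_l(x)\ge-\eta\bigr)\le\exp\bigl[-p\,\bigl(D(m_l,\kappa)-3\eta\bigr)\bigr].
\end{equation}
The labels do not depend on the patterns, and there are at most $e^{(n+b)(I(m_l)+\eta)}$ nodes at depth $l$. By (\ref{eq:gamma}), the expected number of nodes passing their test is
\[
 O\bigl(\exp[n(\gamma\ln2+(1+3\alpha)\eta)]\bigr).
\]
Every visited node below the root is a child of the root or of such a node, and a node has at most $e^{2(n+b)\eta}$ children. A second use of Markov's inequality shows that at most $\exp[n(\gamma\ln2+(4+3\alpha)\eta)]$ nodes are visited, except with probability $O(e^{-\eta n})$. Each node takes polynomial time. Together with the probability that $G$ is not regular, this proves the time bound of the theorem.

To establish (\ref{eq:values}) we need an explicit test. Let $\kappa\le0$, $t=0.84$ and $z=(u-\kappa)/s$, and put
\begin{equation}\label{eq:explicit}
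 f(u)=\begin{cases}\frac12m^2(t^2-z^2)&z<t,\\ 0&z\ge t.\end{cases}
\end{equation}
Since $\Phi(t)=0.799546$ and $\phi(t)=0.280344$ to six decimals,
\[
 \E f(\kappa+sZ)=\tfrac12m^2\bigl[t\phi(t)-(1-t^2)\Phi(t)\bigr]\ge0 ,
\]
the bracket being $0.23549-0.23539$. The function $f$ is non-positive for $z\le-t$ and non-negative for $z\ge-t$. For $v\ge0$ we therefore have $f(\kappa+sz)(e^{vz}-e^{-vt})\ge0$, and
\[
 \E f(\kappa+sv+sZ)=e^{-v^2/2}\,\E\bigl[f(\kappa+sZ)e^{vZ}\bigr]
 \ge e^{-v^2/2-vt}\,\E f(\kappa+sZ)\ge0 .
\]
As $m\kappa\ge\kappa$, $f$ is a test. With $d=t^2-\kappa^2$, a Gaussian integration gives
\begin{equation}\label{eq:A}
 A(s)=\E e^{f(Z)}=\Phi(-\kappa-ts)+s\,e^{m^2d/2}\,\Phi(t+\kappa s).
\end{equation}
Consequently
\begin{equation}
 \gamma\ln2\le\sup_{0<s\le1}H(s),\qquad H(s)=I(m)+\alpha\ln A(s).
\end{equation}

For $-t\le\kappa\le0$ the function $H$ is concave. To see this, write $m=\tanh\theta$. Then $s=1/\cosh\theta$ and ${\rm d}I/{\rm d}s=-\theta/\sinh\theta$, which decreases with $s$. Further, the identity $e^{m^2d/2}\phi(t+\kappa s)=\phi(\kappa+ts)$ leads to
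\begin{align*}
 A'&=(\kappa s-t)\,\phi(\kappa+ts)+(1-ds^2)\,e^{m^2d/2}\,\Phi(t+\kappa s),\\
 A''&=\bigl[\kappa(2-ds^2)+t(t-\kappa s)(\kappa+ts)\bigr]\phi(\kappa+ts)\\
 &\qquad-sd(3-ds^2)\,e^{m^2d/2}\,\Phi(t+\kappa s).
\end{align*}
If $\kappa\le-1/2$, the square bracket is at most $-0.64+0.48<0$, and the second term is non-positive. If $\kappa\ge-1/2$, the first term is at most $0.4\,t^2(t+\frac12)s<0.38s$. In this case $d>0.45$, $3-ds^2>2.29$ and $\Phi(t+\kappa s)\ge1/2$, so that the subtracted term exceeds $0.5s$. Hence $A$, $\ln A$ and $H$ are concave.

Whenever $H'(s_0)>0>H'(s_0+0.01)$, it follows that
\[
 \sup H\le H(s_0)+0.01\,H'(s_0).
\]
Table~\ref{tab} gives such points. Its entries follow from the closed formulae above and tabulated values of $\Phi$. Comparison with $0.48\ln2>0.3327$, $0.43\ln2>0.2980$ and $0.72\ln2>0.4990$ yields (\ref{eq:values}) and completes the proof of the theorem.

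\begin{table}[ht]
\centering
\caption{\label{tab}Evaluation of the time exponent with the test (\ref{eq:explicit}). The values of $I$, $A$ and $H$ are taken at $s_0$.}
\medskip
\begin{tabular}{ccccccccc}
\hline
$\alpha$&$\kappa$&$s_0$&$I$&$A$&$H$&$H'(s_0)$&$H'(s_0+0.01)$&$\gamma$\\
\hline
0.833&0&0.39&0.5265&0.7922&0.3324&0.003&$-0.019$&$<0.48$\\
1&0&0.44&0.4917&0.8234&0.2974&0.018&$-0.005$&$<0.43$\\
1&$-0.68$&0.24&0.6169&0.8859&0.4957&0.014&$-0.010$&$<0.72$\\
\hline
\end{tabular}
\end{table}

We first apply the theorem to the storage problem, $\kappa=0$. The failure probability is small enough to be summed over the $N$ rows. At every load $\alpha\ge0.833$, all rows of non-negative stability in the whole network are therefore listed, or shown not to exist, in $2^{0.48N}$ steps with probability tending to one. This is less than the cost of writing down the two lists in \cite{ilps,chan}, and it does not depend on any theorem about the capacity.

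According to \cite{shmalo}, a given row has solutions at $\alpha=0.833$ with probability tending to one, for all pattern distributions considered here. At a smaller load one may add independent random patterns until $0.833$ is reached. Granted that result, a solution for the row is found in $2^{0.48N}$ steps at every load up to $0.833$. This includes the range above $0.7624$, which the polynomial algorithm of \cite{zs} is not known to reach.

To determine the maximally stable couplings of a row, run the algorithm for a fixed decreasing sequence of thresholds until a solution appears, with complete enumeration as the last resort. The successful run gives the optimal stability, and repeating it prints all optimal rows. Since $\gamma$ is monotonic, the time is governed by the largest threshold that does not exceed the optimum.

A lower bound on the optimum is supplied by Abbe, Li and Sly \cite{als}. They prove for $\pm1$-patterns that, if $\alpha<-\ln2/\ln(2\Phi(K)-1)$, then with probability tending to one some $J$ satisfies $|h^\mu(J)|\le K$ for all $\mu$. As $2\Phi(0.68)-1=0.5035>1/2$, the optimum at $\alpha=1$ is at least $-0.68$. Hence all optimal solutions at $\alpha=1$ are found in $2^{0.72N}$ steps with probability tending to one. This is the task for which $2^{0.8N}$ was measured in \cite{mk}. The value $0.72$ rests on a crude bound for the optimum, and with a fine sequence of thresholds the algorithm adapts to the true one. The same argument gives an exponential saving at every fixed load. Indeed, $A(s)\to\Phi(-\kappa)<1$ as $s\to0$, while $I(m)$ stays below $\ln2$ away from $m=1$, so that $\gamma(\alpha,\kappa)<1$ for all $\alpha$ and $\kappa$.

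In summary, branching on overlaps and bounding by tests of the field distribution turns branch-and-bound learning into a method with a provable exponential saving, while keeping its exactness and its small memory. To our knowledge, it gives the first proved exponent below $1/2$ for exact learning at the critical load. The statement is asymptotic: the constants $b$ and $n_0$ are large, no numerical experiments have been made, and no gain is claimed for networks of the size treated in \cite{mk}. We do not know whether (\ref{eq:gamma}) is the best exponent attainable with polynomial memory.

\end{document}
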